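\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title{Weak containment for \'etale groupoids via Schur products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Kranz's theorem that weak containment and strong amenability at infinity together force an \'etale groupoid to be amenable.
\end{abstract}
\maketitle

\section{Introduction}

A locally compact groupoid $\G$ with a Haar system has the \emph{weak containment property} when the regular representation $C^*\G\to C^*_r\G$ is injective. Amenable groupoids have this property \cite{ADR}, and for groups the converse is Hulanicki's theorem \cite{Hul}. Willett \cite{Wil} found an \'etale groupoid for which the converse fails, and Anantharaman-Delaroche \cite{AD1} asked whether exactness restores it. Matsumura \cite{Mat} had proved this for exact discrete groups acting on compact spaces. His theorem was extended to locally compact groups in \cite{BEW} and to partial actions in \cite{BFS}. For coarse groupoids, a recent preprint removes the exactness hypothesis \cite{FLZ}; see also \cite{DT}. For general \'etale groupoids one has the following theorem of Kranz, of which we give a new proof. Our groupoids are Hausdorff, and we make no countability assumptions.

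\begin{thm}[\cite{Kra}]\label{mainthm}
Suppose that an \'etale groupoid $\G$ is strongly amenable at infinity and has the weak containment property. Then $\G$ is amenable and $C^*_r\G$ is nuclear.
\end{thm}

The proof in \cite{Kra} rewrites $C^*\G$ as an inverse semigroup crossed product, extends the action to a double dual, and implements it on Haagerup's standard form. The theorems of Arveson and Stinespring then factor $C^*_r\G\to(C^*_r\G)^{**}$ through a nuclear algebra, and amenability is deduced from nuclearity.

Our proof uses no inverse semigroups, von Neumann algebras or completely positive maps. A measure $\mu$ on the unit space gives a positive functional $\omega$ on $C^*\G$. Under weak containment, $\omega$ extends to $\B(\ell^2\G)$. Strong amenability at infinity gives a positive operator $T$ on $\ell^2\G$ whose entries near the diagonal are close to $1$. The key point is the inequality
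\[\omega(T\odot a)\le\|T\|\,\omega(1\odot a),\qquad a\ge0,\]
where $\odot$ is the entrywise product of matrices. The right side is a vector functional of a regular representation, and hence so is the left side. After a change of variables, the modulus of the resulting vector is an almost invariant function. Besides the GNS construction and the Hahn--Banach and Radon--Nikodym theorems, we only quote the fact that amenable groupoids have nuclear $C^*$-algebras, which \cite{Kra} uses too.

Several ingredients are borrowed. For quasi-invariant $\mu$, the functional $\omega$ is a coefficient of Renault's trivial representation \cite{Ren}, also called the Koopman representation. It is a scalar shadow of the standard form used in \cite{Mat,Kra}, and the idea of extending it to a larger algebra comes from there. Kernels such as $T$ are due to Ozawa \cite{Oza} for groups and to Anantharaman-Delaroche \cite{AD2} for groupoids. Passing to a vector and taking its modulus is modelled on the usual proof of Hulanicki's theorem, and the last step is Day's convexity argument, as in \cite{ADR}.

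Section \ref{sec-etale} recalls the definitions. Sections \ref{sec-kernel} and \ref{sec-koopman} construct $T$ and $\omega$, and Section \ref{sec-proof} combines them. An appendix, which is not needed for Theorem \ref{mainthm}, shows that exactness of $C^*_r\G$ can replace strong amenability at infinity.

\subsection*{Notation}
Measures are positive Radon measures unless they are called signed. Borel functions on $\G$ are taken to vanish outside a $\sigma$-compact set. Every finite measure and every $L^2$-class is carried by such a set, so only $\sigma$-finite measure theory is involved. For functions, \emph{non-negative} is meant pointwise.

\section{\'Etale groupoids}\label{sec-etale}

Throughout, $\G$ is a locally compact Hausdorff groupoid with unit space $X$ whose range and source maps $r,s$ are local homeomorphisms. Put $\G^x=r^{-1}(x)$ and $\G_x=s^{-1}(x)$. The set $X$ is clopen in $\G$, and $\G$ is covered by open \emph{bisections}, that is, open sets on which $r$ and $s$ are injective. The space $C_c(\G)$ is a $*$-algebra under
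\[(f*f')(k)=\sum_{gh=k}f(g)f'(h),\qquad f^*(k)=\overline{f(k^{-1})},\]
and $C^*\G$ is its enveloping $C^*$-algebra.

We regard operators on $\ell^2\G=\bigoplus_{x\in X}\ell^2(\G_x)$ as matrices indexed by $\G$. A function $f\in C_c(\G)$ is identified with the matrix whose entry $f_{g,h}$ is $f(gh^{-1})$ if $s(g)=s(h)$ and $0$ otherwise, and $\|f\|$ denotes its operator norm. Then $C^*_r\G$ is the closure of $C_c(\G)$ in $\B(\ell^2\G)$.

Call a Borel function $\xi\colon\G\to[0,1]$ \emph{subnormalized} if $\sum_{g\in\G^x}\xi(g)^2\le1$ for all $x\in X$. Its \emph{coefficient}
\[c_\xi(k)=\sum_{g\in\G^{r(k)}}\xi(g)\xi(k^{-1}g)=\sum_{gh^{-1}=k}\xi(g)\xi(h)\]
takes values in $[0,1]$ by the Cauchy--Schwarz inequality. Let $P(\G)$ be the set of subnormalized functions in $C_c(\G)$. We use amenability in the following standard form.

\begin{defn}[{cf.\ \cite[Lemma 5.6.14]{BO}}]
The groupoid $\G$ is \emph{amenable} if for every compact $K\subseteq\G$ and every $\varepsilon>0$ there is $\xi\in P(\G)$ with $c_\xi\ge1-\varepsilon$ on $K$.
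\end{defn}

If $\G$ is amenable, then $C^*_r\G$ is nuclear \cite[Theorem 5.6.18]{BO}.

Let $\beta_r\G$ be the spectrum of the closed ideal of $C_b(\G)$ generated by the functions $f\circ r$ with $f\in C_0(X)$. It is a $\G$-space with proper anchor map $p\colon\beta_r\G\to X$. It contains $\G$ as an invariant subset, on which $p=r$ and the action is left multiplication. The \'etale groupoid $\beta_r\G\rtimes\G$ consists of the pairs $(y,k)$ with $p(y)=r(k)$, with product $(y,k)(k^{-1}y,l)=(y,kl)$.

\begin{defn}[\cite{AD2}]
The groupoid $\G$ is \emph{strongly amenable at infinity} if $\beta_r\G\rtimes\G$ is amenable.
\end{defn}

\section{Positive kernels}\label{sec-kernel}

The \emph{Schur product} of $S,T\in\B(\ell^2\G)$ is the matrix $(S\odot T)_{g,h}=S_{g,h}T_{g,h}$. It is the compression of $S\otimes T$ to the closed span of the vectors $\delta_g\otimes\delta_g$. So it is bounded, and it is positive if $S$ and $T$ are.

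Strong amenability at infinity will be used only through the next lemma.

\begin{lem}\label{kernel}
Let $\G$ be strongly amenable at infinity, let $K\subseteq\G$ be compact and let $\varepsilon>0$. There is a positive operator $T\in\B(\ell^2\G)$ with entries in $[0,1]$ such that $T_{g,h}\ge1-\varepsilon$ whenever $s(g)=s(h)$ and $gh^{-1}\in K$.
\end{lem}

\begin{proof}
Since $p$ is proper, the set of all $(y,k)\in\beta_r\G\rtimes\G$ with $k\in K$ is compact. Choose $\theta\in P(\beta_r\G\rtimes\G)$ with $c_\theta\ge1-\varepsilon$ on this set. Put $R_{g,t}=\theta(g,gt^{-1})$ if $s(g)=s(t)$, and $R_{g,t}=0$ otherwise. The projection of $\supp\theta$ to $\G$ is covered by finitely many bisections, say $N$. Each row and column of $R$ then has at most $N$ non-zero entries, all in $[0,1]$, so $R$ is bounded.

Let $T=RR^*$. If $s(g)\ne s(h)$, then $T_{g,h}=0$. Otherwise put $k=gh^{-1}$ and substitute $l=gt^{-1}$ to get
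\[T_{g,h}=\sum_tR_{g,t}R_{h,t}=\sum_{l\in\G^{r(g)}}\theta(g,l)\,\theta(k^{-1}g,k^{-1}l)=c_\theta(g,k).\qedhere\]
\end{proof}

\section{The Koopman functional}\label{sec-koopman}

We need two operations on measures. The \emph{pull-back} of $m$ along a local homeomorphism $q$ is given by
\[\int F\,d(q^*m)=\int\sum_{q(y)=z}F(y)\,dm(z).\]
On an open set where $q$ is injective, it is just a copy of $m$. The \emph{geometric mean} of $m$ and $m'$ is defined locally by $\sqrt{mm'}=\sqrt{uu'}\,n$, where $m=un$ and $m'=u'n$. It does not depend on the dominating measure $n$, it is monotone in $m$ and $m'$, and it commutes with pull-backs.

\begin{defn}
For a finite measure $\mu$ on $X$, define a measure on $\G$ by
\[\omega_\mu=\sqrt{(r^*\mu)(s^*\mu)}.\]
\end{defn}

Note that $\omega_\mu$ agrees with $\mu$ on $X$. We do not assume that $\mu$ is quasi-invariant.

\begin{lem}\label{density}
Let $m$ and $\mu$ be finite measures on $\G$ and $X$. If $r_*m\le\mu$, then $m\le r^*\mu$, and $m=\xi^2\,r^*\mu$ for a subnormalized Borel function $\xi$. Likewise, $s_*m\le\mu$ implies $m\le s^*\mu$.
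\end{lem}

\begin{proof}
For a Borel subset $E$ of an open bisection we have
\[m(E)\le(r_*m)(r(E))\le\mu(r(E))=(r^*\mu)(E),\]
and the same argument works for $s$. By the Radon--Nikodym theorem, $m=\xi^2\,r^*\mu$ with $0\le\xi\le1$. The function $x\mapsto\sum_{g\in\G^x}\xi(g)^2$ is the density of $r_*m$ with respect to $\mu$, so it is at most $1$ almost everywhere. Set $\xi=0$ on the exceptional fibers.
\end{proof}

The following change of variables will be used twice.

\begin{lem}\label{change}
Let $\mu,\rho$ be finite measures on $X$, and let $\xi,\eta$ be non-negative Borel functions on $\G$ such that $\xi^2\,r^*\mu$ and $\eta^2\,s^*\rho$ are the same finite measure. Let $F$ be a continuous function on $Z=\{(g,h)\in\G\times\G:s(g)=s(h)\}$ which is non-negative or compactly supported. Then
\[\int_\G\sum_{gh^{-1}=k}F(g,h)\xi(g)\xi(h)\,d\omega_\mu(k)=\int_X\sum_{g,h\in\G_x}F(g,h)\eta(g)\eta(h)\,d\rho(x).\]
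\end{lem}

\begin{proof}
The maps $Z\to\G$ sending $(g,h)$ to $g$, to $h$ and to $gh^{-1}$ are local homeomorphisms. Let $\mu_1$ and $\mu_2$ be the pull-backs of $\mu$ along $(g,h)\mapsto r(g)$ and $(g,h)\mapsto r(h)$. Let $\rho_0$ be the pull-back of $\rho$ along $(g,h)\mapsto s(g)=s(h)$. Pulling back the hypothesis along the two projections gives
\[\xi(g)^2\mu_1=\eta(g)^2\rho_0,\qquad\xi(h)^2\mu_2=\eta(h)^2\rho_0.\]
Taking geometric means, we obtain
\[\xi(g)\xi(h)\sqrt{\mu_1\mu_2}=\eta(g)\eta(h)\,\rho_0.\]
Since $gh^{-1}$ has range $r(g)$ and source $r(h)$, the measure $\sqrt{\mu_1\mu_2}$ is the pull-back of $\omega_\mu$ along $(g,h)\mapsto gh^{-1}$. Now integrate $F$.
\end{proof}

\begin{cor}\label{state}
For a probability measure $\mu$ on $X$, the functional $\omega(f)=\int f\,d\omega_\mu$ on $C_c(\G)$ extends to a positive functional of norm at most $1$ on $C^*\G$.
\end{cor}

\begin{proof}
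Given $f\in C_c(\G)$, let $\xi$ be the indicator function of $\supp f$ and put $\rho=s_*(\xi^2\,r^*\mu)$. By Lemma \ref{density}, $\xi^2\,r^*\mu=\eta^2\,s^*\rho$ for some $0\le\eta\le1$. Lemma \ref{change} with $F(g,h)=f(g)\overline{f(h)}$ gives
\[\omega(f*f^*)=\int_X\Big|\sum_{g\in\G_x}f(g)\eta(g)\Big|^2d\rho(x)\ge0.\]

The rest is the GNS construction for the form $\langle f,f'\rangle=\omega(f'^**f)$. If $a\in C_c(\G)$ is supported in an open bisection and $|a|\le1$, then
\[\langle f,f\rangle-\langle a*f,a*f\rangle=\langle f',f'\rangle\ge0,\quad\text{where } f'=\big(1-(a^**a)\circ r\big)^{1/2}f.\]
Such functions $a$ span $C_c(\G)$, so left convolution defines a $*$-representation $\pi$ of $C_c(\G)$ by bounded operators. Given $f$, choose $e\in C_c(X)$ with $0\le e\le1$ and $e*f*e=f$. Then $\langle e,e\rangle=\int e^2\,d\mu\le1$, and so $|\omega(f)|=|\langle\pi(f)e,e\rangle|\le\|f\|_{C^*\G}$.
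\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

We recall the Radon--Nikodym theorem for positive functionals.

\begin{lem}[{\cite[Proposition 2.5.1]{Dix}}]\label{vector}
Let $\pi$ be a representation of a $C^*$-algebra $A$ on $H$, and let $\Omega\in H$ and $C\ge0$. If $\sigma$ is a positive functional on $A$ with $\sigma\le C\langle\pi(\cdot)\Omega,\Omega\rangle$, then $\sigma=\langle\pi(\cdot)\zeta,\zeta\rangle$ for some $\zeta\in H$.
\end{lem}

We will apply it to the regular representation $\lambda_\mu$ of $C^*_r\G$ on $L^2(\G,s^*\mu)$, in which $a\in C_c(\G)$ acts on each $\ell^2(\G_x)$ by its matrix. Thus
\begin{equation}\label{regular}
\langle\lambda_\mu(a)\zeta,\zeta\rangle=\int_X\sum_{g,h\in\G_x}a(gh^{-1})\zeta(h)\overline{\zeta(g)}\,d\mu(x).
\end{equation}

\begin{prop}\label{average}
Let $\G$ be as in Theorem \ref{mainthm} and let $\nu$ be a compactly supported measure on $\G$. Then
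\[\inf_{\xi\in P(\G)}\int(1-c_\xi)\,d\nu=0.\]
\end{prop}

\begin{proof}
We may assume that $\nu\ne0$ and, after scaling, that $\mu=r_*\nu+s_*\nu$ is a probability measure. By Lemma \ref{density}, $\nu$ lies below both $r^*\mu$ and $s^*\mu$, so $\nu\le\omega_\mu$. By weak containment, the functional $\omega$ of Corollary \ref{state} is defined on $C^*_r\G$. Extend it by Hahn--Banach to a positive functional $\omega$ of norm at most $1$ on $\B(\ell^2\G)$.

Fix a non-negative $b\in C_c(\G)$ which equals $1$ on $\supp\nu$. Let $\varepsilon>0$, and take $T$ from Lemma \ref{kernel} with $K=\supp b$. Consider the positive functional
\[\sigma(a)=\omega(T\odot a),\qquad a\in C^*_r\G.\]
For $a\in C_c(\G)$ we have $1\odot a=a|_X$. Hence $\omega(1\odot a)=\int_Xa\,d\mu=\langle\lambda_\mu(a)\Omega,\Omega\rangle$, where $\Omega$ is the indicator function of $\supp\mu$. Since $T\le\|T\|1$, every positive $a\in C^*_r\G$ satisfies
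\[\sigma(a)\le\|T\|\,\omega(1\odot a)=\|T\|\,\langle\lambda_\mu(a)\Omega,\Omega\rangle.\]
By Lemma \ref{vector}, $\sigma=\langle\lambda_\mu(\cdot)\zeta,\zeta\rangle$ for some $\zeta\in L^2(\G,s^*\mu)$. Put $\eta=|\zeta|$.

A non-negative $f\in C_c(X)$ is a diagonal matrix, so $T\odot f\le f$ and
\[\int_\G(f\circ r)\,\eta^2\,d(s^*\mu)=\sigma(f)\le\omega(f)=\int_Xf\,d\mu.\]
This says that $r_*(\eta^2\,s^*\mu)\le\mu$. By Lemma \ref{density}, $\eta^2\,s^*\mu=\xi^2\,r^*\mu$ for a subnormalized Borel function $\xi$.

The entries of $b-T\odot b$ lie between $0$ and those of $\varepsilon b$, so $\|b-T\odot b\|\le\varepsilon\|b\|$. Using \eqref{regular} and Lemma \ref{change} with $\rho=\mu$ and $F(g,h)=b(gh^{-1})$, we get
\[\int b\,c_\xi\,d\omega_\mu=\langle\lambda_\mu(b)\eta,\eta\rangle\ge|\langle\lambda_\mu(b)\zeta,\zeta\rangle|=|\omega(T\odot b)|\ge\int b\,d\omega_\mu-\varepsilon\|b\|.\]
As $c_\xi\le1$ and $\nu\le b\,\omega_\mu$, it follows that
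\[\int(1-c_\xi)\,d\nu\le\int b\,(1-c_\xi)\,d\omega_\mu\le\varepsilon\|b\|.\]

Since $b$ does not depend on $\varepsilon$, it only remains to replace $\xi$ by an element of $P(\G)$. Choose non-negative $\xi_n\in C_c(\G)$ converging to $\xi$ in $L^2(\G,r^*\mu)$. On each fiber $\G^x$, divide $\xi_n$ by $\max(1,\|\xi_n|_{\G^x}\|_2)$, which is continuous in $x$. This is the nearest point projection onto the unit ball of $\ell^2(\G^x)$, so it does not increase $d_n(x)=\|(\xi_n-\xi)|_{\G^x}\|_2$. We may therefore assume that $\xi_n\in P(\G)$. By Cauchy--Schwarz,
\[\int|c_{\xi_n}-c_\xi|\,d\nu\le\int(d_n\circ r+d_n\circ s)\,d\nu=\int d_n\,d\mu\le\|\xi_n-\xi\|_{L^2(r^*\mu)}\to0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $K\subseteq\G$ be compact, and put
\[\mathcal C=\{u\in C(K,\mathbb R):u\le c_\xi|_K\text{ for some }\xi\in P(\G)\}.\]
This set is convex. Indeed, for $\xi,\xi'\in P(\G)$ and $t\in[0,1]$, the function $\xi''=(t\xi^2+(1-t)\xi'^2)^{1/2}$ lies in $P(\G)$, and $tc_\xi+(1-t)c_{\xi'}\le c_{\xi''}$ by Cauchy--Schwarz.

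Suppose that $1$ is not in the uniform closure of $\mathcal C$. By Hahn--Banach, there are $\delta>0$ and a signed measure $\nu$ on $K$ such that $\int(1-u)\,d\nu\ge\delta$ for all $u\in\mathcal C$. Since $\mathcal C$ contains every $u\le0$, the measure $\nu$ is positive. This contradicts Proposition \ref{average}.

So for every $\varepsilon>0$ there is $\xi\in P(\G)$ with $c_\xi\ge1-\varepsilon$ on $K$. Thus $\G$ is amenable, and therefore $C^*_r\G$ is nuclear.
\end{proof}

\appendix
\section{Exact groupoid $C^*$-algebras}

Strong amenability at infinity implies that $C^*_r\G$ is exact. The converse is proved in \cite{AD2} for second countable inner amenable \'etale groupoids, but not every \'etale groupoid is inner amenable \cite{BK}. Our argument asks neither for continuity of $T$ nor for control of its support, and this lets us weaken the hypothesis. The use of a nuclear embedding to produce a kernel follows \cite{Oza}; compare also Sako's theorem on uniform Roe algebras \cite{Sak}.

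\begin{thm}
An \'etale groupoid $\G$ with the weak containment property is amenable as soon as $C^*_r\G$ is exact.
\end{thm}

\begin{proof}
It suffices to derive the conclusion of Lemma \ref{kernel} from exactness. Let $K\subseteq\G$ be compact and $0<\delta<1$. Choose finitely many $a_i\in C_c(\G)$, with values in $[0,1]$ and supported in open bisections, such that the sets $\{a_i=1\}$ cover $K$. Then $\|a_i\|\le1$. By exactness, the inclusion $C^*_r\G\subseteq\B(\ell^2\G)$ is nuclear \cite[Theorem 3.9.1]{BO}. So there are completely positive contractions $\varphi\colon C^*_r\G\to M_n$ and $\psi\colon M_n\to\B(\ell^2\G)$ with $\|\psi\varphi(a_i)-a_i\|<\delta$ for all $i$. By Stinespring's theorem, $\psi(z)=W^*(1\otimes z)W$ for a contraction $W\colon\ell^2\G\to H\otimes\mathbb C^n$.

Put $w_g=W\delta_g$, and let $D_g\in\B(H)$ be the partial trace over $\mathbb C^n$ of the operator $\langle\cdot,w_g\rangle w_g$. Then $D_g$ is positive of rank at most $n$, and $\Tr D_g=\|w_g\|^2\le1$. Moreover $\sum_gD_g\le n1$, because $WW^*\le1$.

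Suppose that $s(g)=s(h)$ and $gh^{-1}\in K$. Then $\operatorname{Re}\langle(1\otimes z)w_h,w_g\rangle>1-\delta$ for one of the contractions $z=\varphi(a_i)$. By convexity, this also holds for some unitary $z\in M_n$. Thus $\|w_g\|,\|w_h\|>1-\delta$ and $\|(1\otimes z)w_h-w_g\|\le\sqrt{2\delta}$. Replacing $w_h$ by $(1\otimes z)w_h$ does not change $D_h$, so $\|D_g-D_h\|_1\le2\sqrt{2\delta}$. The Powers--St\o rmer inequality $\|D_g^{1/2}-D_h^{1/2}\|_2^2\le\|D_g-D_h\|_1$ \cite[Proposition 6.2.4]{BO} now gives
\[\Tr(D_g^{1/2}D_h^{1/2})\ge(1-\delta)^2-\sqrt{2\delta}.\]

For each $g\in\G$, obtain $v_g$ from $D_g^{1/2}$ by replacing the eigenvalues below $\delta/\sqrt n$ by zero. Then $\|v_g-D_g^{1/2}\|_2\le\delta$ and $0\le v_g\le\delta^{-1}\sqrt n\,D_g$. The Gram matrix $T_{g,h}=\Tr(v_gv_h)$ is symmetric with entries in $[0,1]$, and
\[\sum_hT_{g,h}\le\delta^{-2}n\sum_h\Tr(D_gD_h)\le\delta^{-2}n^2.\]
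By Schur's test, $T$ is a bounded positive operator. For $gh^{-1}\in K$ we have $T_{g,h}\ge(1-\delta)^2-\sqrt{2\delta}-2\delta$, which tends to $1$ as $\delta\to0$.
\end{proof}

\end{document}
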